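\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheoremstyle{statements}{5pt}{3pt}{\itshape}{0pt}{\scshape}{.}{5pt}{}
\theoremstyle{statements}
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GHom}{GHom}
\DeclareMathOperator{\GExt}{GExt}
\DeclareMathOperator{\GMod}{GMod}
\DeclareMathOperator{\gmod}{gmod}
\DeclareMathOperator{\gproj}{gproj}
\DeclareMathOperator{\ginj}{ginj}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Ending terms of almost split triangles]{The ending terms of almost split sequences and triangles of graded modules}
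\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Graded modules; almost split sequences; almost split triangles; compact objects; derived categories.}
\subjclass[2020]{16E35, 16G20, 16G70, 16W50, 18G80.}

\begin{abstract}
For a graded algebra given by a locally finite quiver, Lin and Liu constructed almost split sequences ending with finitely presented modules and almost split triangles ending with perfect complexes. We decide whether there are any others. Our main theorem is general: in a compactly generated triangulated category, or in the derived category of a Grothendieck category, an object is the codomain of a right almost split morphism if and only if it is compact with a local endomorphism ring. A relative version shows that the sequences of Lin and Liu are the only almost split sequences in a large family of categories of graded modules, and that their triangles are the only almost split triangles in the bounded, half-bounded and unbounded derived categories of all graded modules. For piecewise finite dimensional modules, we remove the noetherian hypotheses from their criterion for the existence of almost split triangles. Finally, we exhibit an algebra for which the derived categories of these modules have an almost split triangle ending with a non-perfect complex.
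\end{abstract}

\maketitle

\section*{Introduction}

A basic problem about the almost split sequences of Auslander and Reiten \cite{AR} and the almost split triangles of Happel \cite{Ha1} is to find the objects at which they end. For graded modules, existence theorems go back to Gordon and Green \cite{GG} and Mart\'inez-Villa \cite{MV}. Let $\La$ be a graded algebra given by a locally finite quiver with homogeneous relations. Lin and Liu proved that every indecomposable non-projective finitely presented graded module ends an almost split sequence in the category $\GMod\La$ of all graded modules, and that every indecomposable perfect complex ends an almost split triangle in each of
$$D^b(\GMod\La),\quad D(\GMod\La),\quad D^b(\gmod\La),\quad D(\gmod\La),$$
where $\gmod\La$ consists of the piecewise finite dimensional modules; see \cite[(3.5.1), (4.1.2)]{LL}. They later extended the first result to abelian categories with a Nakayama functor \cite{LL2}. The purpose of this paper is to turn these existence theorems into classifications wherever this is possible.

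For modules, two converses are known. \v Saroch proved that the codomain of a right almost split morphism in the category of all modules over a ring with enough idempotents is finitely presented \cite{Sa}. Paquette proved that the same holds for the ending terms of almost split sequences of pointwise finite dimensional modules \cite{Pa1,Pa2}. Less is known for triangles. Happel settled the bounded derived category of finite dimensional modules over a finite dimensional algebra \cite{Ha2}. Given enough projective and injective objects, Liu and Niu showed that an almost split triangle in the bounded derived category ends with a bounded complex of projective objects; see \cite[(5.2), (5.3)]{LN}. This does not say that these objects are finitely generated. The converse in \cite[(4.2.2)]{LL} assumes that the complex is bounded with finitely generated components and that $\La$ is locally noetherian on both sides. In a compactly generated triangulated category, every compact object with a local endomorphism ring ends an almost split triangle \cite{Kr,Be}. In the opposite direction, the best general result that we know is due to Oppermann, Psaroudakis and Stai \cite{OPS}: the ending term is $0$-compact, a property strictly weaker than compactness. We shall prove that it is compact.

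Section 1 recalls the notation and the known results that we use. In Section 2, we prove the main theorem. If $Z$ is the codomain of a right almost split morphism in a subcategory closed under extensions and copowers then, under a mild hypothesis, $\Hom(Z,-[1])$ preserves the coproducts lying in that subcategory; see (\ref{main}). This determines the ending terms of the almost split triangles in every compactly generated triangulated category and in the derived category of every Grothendieck category; see (\ref{compact}). The strategy of playing a large tree against a cardinality estimate is that of \v Saroch, who attributes the estimate to Hunter. His tree modules are built from well-ordered direct systems, which have no counterpart in an abstract triangulated category. What is new here is a construction which needs only one morphism into a coproduct; see (\ref{tree}).

In Section 3, we strengthen \cite[(3.5.1)]{LL} to a classification. It holds in every Serre subcategory of $\GMod\La$ which contains the simple modules and is either closed under copowers or contained in $\gmod\La$; see (\ref{sequences}). For $\GMod\La$ and $\gmod\La$ themselves, it also follows from the theorems of \v Saroch and Paquette.

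In Section 4, we show that the bounded, half-bounded and unbounded derived categories of all modules over any ring have the same almost split triangles, all of which end with perfect complexes; see (\ref{rings}). The graded case gives the full converse of \cite[(4.1.2)]{LL} for the first two categories displayed above; see (\ref{graded}). For the other two, we prove the converse whenever the cohomology of the ending term is bounded below in the grading, with no assumption on $\La$; see (\ref{piecewise}).

In Section 5, we show that this last condition cannot be omitted: for a suitable $\La$, both $D^b(\gmod\La)$ and $D(\gmod\La)$ have an almost split triangle ending with a module which is not finitely generated; see (\ref{exotic}). Thus the unrestricted converse of \cite[(4.1.2)]{LL} holds for exactly two of its four categories. We do not attempt to classify the additional triangles in the other two.

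\section{Preliminaries}

This section sets up our conventions and states the results quoted from the literature. Categories have small morphism sets, subcategories are full and closed under isomorphisms, and morphisms are composed from right to left.

\subsection{\sc Coproducts}
Let $V=\oplus_{i\in I}V_i$ be a coproduct in an additive category, with injections $q_i$ and projections $p_i$. For $B\subseteq I$, let $e_B$ be the endomorphism of $V$ such that $e_Bq_i=q_i$ for $i\in B$ and $e_Bq_i=0$ otherwise. A morphism $g:Z\to V$ is {\it finitely supported} if $g=e_Fg$ for some finite $F\subseteq I$. In a triangulated category with coproducts, $Z$ is {\it compact} if every morphism from $Z$ to a coproduct is finitely supported.

A {\it copower} $Z^{(T)}$ is a coproduct of copies of $Z$ indexed by a set $T$. For $A\subseteq T$, we write $\sigma_A:Z^{(T)}\to Z$ for the morphism which is the identity on the copies indexed by $A$ and zero on the others.

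\subsection{\sc Almost split morphisms}
An object is {\it strongly indecomposable} if its endomorphism ring is local. A morphism $f:Y\to Z$ in a category $\cC$ is {\it right almost split} if the morphisms $L\to Z$ in $\cC$ which factor through $f$ are precisely the non-retractions. In this case, the endomorphisms of $Z$ without a right inverse form a right ideal, and so $Z$ is strongly indecomposable. Left almost split morphisms are defined dually.

If $\cC$ is a subcategory of a triangulated category, we complete $f$ to an exact triangle $Y\to Z\xrightarrow{\delta}M\to Y[1]$ and call $\delta$ the {\it connecting morphism} of $f$. Then $f$ is right almost split in $\cC$ if and only if $\delta\ne0$ and $\delta u=0$ for every non-retraction $u:L\to Z$ in $\cC$.

A short exact sequence or an exact triangle is {\it almost split} if its first morphism is minimal left almost split and its second one is minimal right almost split. Equivalently, the second morphism is right almost split and the starting term is strongly indecomposable. It is determined up to isomorphism by either of its end terms; see \cite{AR,Kr,LN}. The following existence theorem is due to Krause \cite{Kr}; see also \cite{Be} and \cite[(7.1)]{OPS}.

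\begin{Theo}\label{existence}
Let $\cT$ be a triangulated category with coproducts satisfying Brown representability. Let $Z$ be a compact object such that $\Gamma=\End(Z)$ is local, and let $E$ be the injective envelope of the simple right $\Gamma$-module. Then $\cT$ has an almost split triangle $X\to Y\to Z\to X[1]$ with $\Hom(-,X[1])\cong\Hom_\Gamma(\Hom(Z,-),E)$.
\end{Theo}

Brown representability holds in compactly generated triangulated categories \cite{Ne} and in derived categories of Grothendieck categories \cite{AJS}.

\subsection{\sc Graded modules}
We follow the notation of \cite{LL}. Let $k$ be a field and $D=\Hom_k(-,k)$. By a {\it graded quiver algebra} we mean an algebra $\La=kQ/R$, graded by path length, where $Q$ is a locally finite quiver and $R$ is generated by homogeneous elements of degree at least two. Put $J=\oplus_{i\ge1}\La_i$. One calls $\La$ {\it locally left} or {\it right bounded} if all the $\La e_x$ or all the $e_x\La$, respectively, are finite dimensional.

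A module $M$ in the category $\GMod\La$ of unitary graded left modules is the sum of its {\it pieces} $M_i(x)=e_xM_i$. It lies in $\gmod\La$ if every piece is finite dimensional. We write $M_{\ge n}=\oplus_{i\ge n}M_i$, and call $M$ {\it bounded below} or {\it above} if $M_i=0$ for $i\ll0$ or for $i\gg0$, respectively. Applying $D$ to the pieces gives a duality $\fD$ between $\gmod\La$ and $\gmod\La^{\rm o}$. The finite direct sums of grading shifts of the $P_x=\La e_x$ form the category $\gproj\La$, and $\ginj\La=\fD(\gproj\La^{\rm o})$.

We use the following facts from \cite[Section 2]{LL}. A module annihilated by $J$ is a direct sum of simple modules. A bounded below module $M$ is finitely generated if and only if $M/JM$ is finite dimensional. In this case, $\fD M$ has a finite dimensional socle, and there is an epimorphism $P\to M$ with $P\in\gproj\La$ whose kernel lies in $JP$. Moreover, $K^b(\gproj\La)$ is Krull-Schmidt, and the Nakayama functor is an equivalence $\nu:K^b(\gproj\La)\to K^b(\ginj\La)$; see \cite[(4.1.1)]{LL}. The theorems to be strengthened are the following; see \cite[(3.3.1), (3.5.1), (4.1.2)]{LL}.

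\begin{Theo}\label{LinLiu}
Let $\La$ be a graded quiver algebra.
\begin{enumerate}[$(1)$]
\item Every indecomposable non-projective finitely presented graded module $Z$ ends an almost split sequence $0\to\tau Z\to E\to Z\to0$ in $\GMod\La$. The modules $\tau Z$ so obtained are the indecomposable non-injective modules having a copresentation over $\ginj\La$.
\item Every indecomposable $P\in K^b(\gproj\La)$ ends an almost split triangle $\nu P[-1]\to L\to P\to\nu P$ in each of $D^b(\GMod\La)$, $D(\GMod\La)$, $D^b(\gmod\La)$ and $D(\gmod\La)$.
\end{enumerate}
\end{Theo}

Sequences and triangles isomorphic to these will be called {\it standard}. The next lemma is an instance of the pure-injectivity of endofinite objects \cite{KR}. We give a direct argument.

\begin{Lemma}\label{detect}
Let $\La$ be a graded quiver algebra, and let $\delta:Z\to M$ be a nonzero morphism in $D(\GMod\La)$, where $M$ is a complex over $\gmod\La$. Then there is a chain map $u:P\to Z$, with $P$ a bounded complex over $\gproj\La$, such that $\delta u\ne0$.
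\end{Lemma}

\begin{proof}
Choose a semi-free resolution $F\to Z$; see \cite[(3.1)]{Ke}. The complex $F$ is K-projective, and it is a directed union of subcomplexes $F_a$ which are bounded complexes over $\gproj\La$. The total Hom-complex of $F$ and $M$ is the inverse limit of those of $F_a$ and $M$, which have finite dimensional components. Since inverse limits of directed systems of finite dimensional spaces are exact, $\Hom(Z,M)\cong\varprojlim\Hom(F_a,M)$ in $D(\GMod\La)$. Hence $\delta$ is nonzero on some $F_a$.
\end{proof}

\section{Compactness of ending terms}

In this section, we prove the main theorem. From a morphism out of $Z$ which is not finitely supported, we shall build an object having too many non-retractions to $Z$. Throughout, $\cT$ is a triangulated category with coproducts.

\subsection{\sc Visible objects}
We call an object $Z\in\cT$ {\it visible} if $H(Z)\ne0$ for some additive coproduct-preserving functor $H$ from $\cT$ to a Grothendieck category. If $\cT$ is compactly generated, the functors $\Hom(C,-)$ with $C$ compact show that every nonzero object is visible. The cohomology functors show the same for the derived category of a Grothendieck category. Visibility is used only in the following lemma, which adapts a familiar step in the proof of the Krull-Schmidt-Azumaya theorem.

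\begin{Lemma}\label{Azumaya}
Let $Z\in\cT$ be visible with $\Gamma=\End(Z)$ local, and consider a morphism $s:Z\to U=\oplus_{t\in T}U_t$.
\begin{enumerate}[$(1)$]
\item There is a finite set $F\subseteq T$ such that $rs\equiv re_Fs$ modulo $\rad\Gamma$ for all $r:U\to Z$.
\item If $U=Z^{(T)}$, then $T(s)=\{t\in T\mid p_ts\text{ is invertible}\}$ is finite, and
$$\textstyle rs\equiv\sum_{t\in T(s)}(rq_t)(p_ts)\pmod{\rad\Gamma}$$
for all $r:U\to Z$. In particular, $T(s)$ is not empty if $s$ is a section.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $H$ with $H(Z)\ne0$ as in the definition. The object $H(U)=\oplus_tH(U_t)$ is the directed union of its finite subsums. Taking inverse images under $H(s)$, we see that $H(Z)$ is the directed union of the kernels of the $H(e_{T\setminus F}s)$ with $F$ finite. One of these kernels is nonzero. For the corresponding $F$, no endomorphism $re_{T\setminus F}s$ is invertible. This proves (1).

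If $U=Z^{(T)}$, then taking $r=p_t$ shows that $T(s)\subseteq F$. We have $re_Fs=\sum_{t\in F}(rq_t)(p_ts)$, and the terms with $t\notin T(s)$ lie in $\rad\Gamma$. This proves (2).
\end{proof}

\subsection{\sc Almost disjoint families}
We need a standard fact from set theory.

\begin{Lemma}\label{sets}
Let $B$ be an infinite set and $\kappa$ a cardinal. There exist an infinite cardinal $\lambda\ge\kappa$, a set $N$ with $|N|\le\lambda$, and a set $T$ of $2^\lambda$ maps $B\to N$, any two distinct members of which agree on a set of cardinality less than $|B|$.
\end{Lemma}

\begin{proof}
Identify $B$ with the cardinal $\mu=|B|$. Put $\lambda_0=\max\{\kappa,\mu\}$ and $\lambda_{i+1}=2^{\lambda_i}$, taking suprema at limit ordinals, and let $\lambda=\sup_{i<\mu}\lambda_i$. Let $N$ be the union of the power sets of the $\lambda_i$ with $i<\mu$. Then $|N|\le\lambda$. A subset $A$ of $\lambda$ defines a map $\eta_A:\mu\to N:i\mapsto A\cap\lambda_i$. If $A\ne A'$, there is some $j<\mu$ such that $\eta_A(i)\ne\eta_{A'}(i)$ for all $i\ge j$. Thus, the $\eta_A$ form the required set $T$.
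\end{proof}

The following construction replaces the tree modules of \cite{Sa}. It has two cases because a nonzero morphism into a coproduct in $\cT$ may have all its components equal to zero.

\begin{Prop}\label{tree}
Let $Z\in\cT$ be visible and strongly indecomposable, and let $g:Z\to V=\oplus_{i\in I}V_i$ be a morphism which is not finitely supported. Given a cardinal $\kappa$, there exist an infinite cardinal $\lambda\ge\kappa$, sets $N$ and $T$ with $|N|\le\lambda$ and $|T|=2^\lambda$, and a morphism
$$G:Z^{(T)}\longrightarrow V^{(N)}$$
such that $Gs\ne0$ for every section $s:Z\to Z^{(T)}$.
\end{Prop}

\begin{proof}
We first choose an infinite set $B\subseteq I$ satisfying one of the following conditions.
\begin{enumerate}[(a)]
\item $B$ is countable, and $p_ig\ne0$ for all $i\in B$.
\item $e_Bg\ne0$, and $e_Cg=0$ for all $C\subseteq B$ with $|C|<|B|$.
\end{enumerate}
If $I_0=\{i\mid p_ig\ne0\}$ is infinite, we can achieve (a). Otherwise, $e_{I\setminus I_0}g\ne0$ by the hypothesis on $g$, and we take $B\subseteq I\setminus I_0$ of least cardinality with $e_Bg\ne0$. This set satisfies (b). It is infinite, since $e_Cg=\sum_{i\in C}q_ip_ig=0$ for every finite $C\subseteq I\setminus I_0$.

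Take $\lambda$, $N$ and $T$ as in Lemma \ref{sets}, and let $\iota_n$ and $\pi_n$ be the injections and projections of $V^{(N)}$. For $\eta\in T$, define $c_\eta:V\to V^{(N)}$ by
$$c_\eta q_i=\iota_{\eta(i)}q_i\ \text{ for } i\in B,\qquad c_\eta q_i=0\ \text{ for } i\notin B.$$
Let $G$ be the morphism whose restriction to the copy of $Z$ indexed by $\eta$ is $c_\eta g$. Consider a section $s:Z\to Z^{(T)}$. By Lemma \ref{Azumaya}(2), the set $T(s)$ is finite and contains some $\eta$.

Assume (a). Distinct members of $T$ then agree only on a finite set. So there is some $i\in B$ such that $A=\{\zeta\in T\mid\zeta(i)=\eta(i)\}$ meets $T(s)$ in $\eta$ alone. Restricting to the summands of $V$, we see that $p_i\pi_{\eta(i)}c_\zeta$ equals $p_i$ for $\zeta\in A$ and vanishes otherwise. Hence,
$$p_i\pi_{\eta(i)}Gs=(p_ig)(\sigma_As).$$
By Lemma \ref{Azumaya}(2), $\sigma_As$ is congruent to $p_\eta s$ modulo the radical, and so it is invertible. As $p_ig\ne0$, we obtain $Gs\ne0$.

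Assume (b). Define $d:V^{(N)}\to V$ by $d\iota_nq_i=q_i$ if $i\in B$ and $n=\eta(i)$, and $d\iota_nq_i=0$ otherwise. Then $dc_\zeta=e_C$, where $C=\{i\in B\mid\zeta(i)=\eta(i)\}$. If $\zeta\ne\eta$, then $|C|<|B|$, and hence $dc_\zeta g=0$. On the other hand, $dc_\eta g=e_Bg$. Thus, $dG=e_Bg\,p_\eta$, and $dGs=(e_Bg)(p_\eta s)\ne0$.
\end{proof}

\subsection{\sc The main theorem}
A subcategory $\cC$ of $\cT$ is {\it closed under extensions} if it contains the term $L$ of every exact triangle $W\to L\to U\to W[1]$ with $W,U\in\cC$. These are the tri-exact categories of \cite{LN}, and they allow us to treat sequences and triangles together.

\begin{Theo}\label{main}
Let $\cT$ be a triangulated category with coproducts, and $\cC$ a subcategory closed under extensions and copowers. Let $Z$ be a visible object of $\cT$ which is the codomain of a right almost split morphism in $\cC$. If a coproduct $W=\oplus_{i\in I}W_i$ in $\cT$ lies in $\cC$, then every morphism $Z\to\oplus_{i\in I}W_i[1]$ is finitely supported.
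\end{Theo}

\begin{proof}
The object $Z$ is strongly indecomposable. Let $\delta:Z\to M$ be the connecting morphism of the right almost split morphism, and put $V=W[1]$. Suppose that some morphism $Z\to V$ is not finitely supported. Apply Proposition \ref{tree} with $\kappa=|\Hom(V,M)|$, and complete $G$ to an exact triangle
$$W^{(N)}\longrightarrow L\xrightarrow{\ l\ }Z^{(T)}\xrightarrow{\ G\ }V^{(N)}.$$
By the hypotheses on $\cC$, we have $L\in\cC$.

Let $A\subseteq T$. If $\sigma_Al:L\to Z$ had a right inverse $v$, then $lv$ would be a section with $Glv=0$, which is impossible. Therefore $\delta\sigma_Al=0$, and so $\delta\sigma_A$ factors through $G$. Since $\delta\ne0$, the morphisms $\delta\sigma_A$ with $A\subseteq T$ are pairwise distinct. It follows that
$$2^{2^\lambda}=2^{|T|}\le|\Hom(V^{(N)},M)|=\kappa^{|N|}\le\lambda^\lambda=2^\lambda,$$
a contradiction.
\end{proof}

We deduce the converse of Theorem \ref{existence}.

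\begin{Theo}\label{compact}
Let $\cT$ be a compactly generated triangulated category or the derived category of a Grothendieck category. The following are equivalent for an object $Z\in\cT$.
\begin{enumerate}[$(1)$]
\item $Z$ is the codomain of a right almost split morphism in $\cT$.
\item $Z$ is the ending term of an almost split triangle in $\cT$.
\item $Z$ is compact and strongly indecomposable.
\end{enumerate}
\end{Theo}

\begin{proof}
If (1) holds, then $Z$ is strongly indecomposable, hence nonzero and visible. Theorem \ref{main} with $\cC=\cT$ yields (3). By Theorem \ref{existence}, (3) implies (2), which clearly implies (1).
\end{proof}

\noindent{\sc Example.} No model for $\cT$ has been used. For instance, the almost split triangles of the stable homotopy category end exactly with the finite spectra having a local endomorphism ring.

\section{Graded almost split sequences}

We now classify the almost split sequences in categories of graded modules. A Serre subcategory $\cC$ of $\GMod\La$ will be called {\it admissible} if it contains all graded simple modules and is either closed under copowers or contained in $\gmod\La$. The categories of all graded modules, of bounded below modules, of bounded above modules and of bounded modules are of the first kind. Those of piecewise finite dimensional, degreewise finite dimensional, noetherian and finite dimensional modules are of the second kind.

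\subsection{\sc The ending term}
Let $\delta\in\GExt^1_\La(Z,X)$ be an almost split sequence in an admissible subcategory $\cC$. Its pullback along a non-retraction in $\cC$ vanishes, and so does its pushout along a non-section in $\cC$. Since the epimorphism of a non-split sequence is not a retraction, we also have the following property.
\begin{enumerate}
\item[$(*)$] If $N\in\cC$ and $0\ne\varepsilon\in\GExt^1_\La(Z,N)$, then $\delta=h_*\varepsilon$ for some $h:N\to X$.
\end{enumerate}
If $\cC$ is closed under copowers, then Theorem \ref{main} applies to $\cC$, viewed inside $D(\GMod\La)$.

\begin{Lemma}\label{fg}
Let $\La$ be a graded quiver algebra and $\cC$ an admissible subcategory of $\GMod\La$. The ending term $Z$ of an almost split sequence $\delta$ in $\cC$ is finitely generated.
\end{Lemma}

\begin{proof}
Suppose first that $\cC\subseteq\gmod\La$. By Lemma \ref{detect}, $\delta u\ne0$ for a chain map $u:P\to Z$ with $P$ a bounded complex over $\gproj\La$. So $\delta$ has a nonzero pullback to the finitely generated submodule $u(P^0)$. The inclusion of this submodule is then a retraction, that is, $Z=u(P^0)$.

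Suppose now that $\cC$ is closed under copowers and that $Z$ is not finitely generated. We claim that $Z$ is the union of a chain $Z^0\subseteq Z^1\subseteq\cdots$ of proper graded submodules. Being indecomposable, $Z$ is supported on one connected component of $Q$, so it has countably many nonzero pieces. Enumerate them, and consider the submodules generated by the first $n$ pieces. If all of these are proper, they form the chain. Otherwise, $Z$ is bounded below, and hence $Z/JZ$ is an infinite direct sum of simple modules. Then $Z/JZ$ has such a chain, and we take its inverse image.

For $m\ge0$, put $U^m=\oplus_{n\ge m}Z^n$ and consider the exact sequence
$$\varepsilon_m:\quad 0\longrightarrow U^m\xrightarrow{\ 1-\theta\ }U^m\xrightarrow{\ \sigma\ }Z\longrightarrow0,$$
where $\theta$ and $\sigma$ are given by the inclusions $Z^n\to Z^{n+1}$ and $Z^n\to Z$. Let $\pi:U^0\to U^m$ be the projection. Let $\rho:U^0\to U^m$ be the identity on $U^m$ and the inclusion $Z^n\to Z^m$ for $n<m$. Then $(\pi,\rho,1)$ is a morphism of sequences, and so $\varepsilon_m=\pi_*\varepsilon_0$.

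The module $U^0$ lies in $\cC$, since it embeds in a copower of $Z$. By Theorem \ref{main}, $\varepsilon_0$ is finitely supported. Thus, $\varepsilon_m=0$ for some $m$, and there is a morphism $s:Z\to U^m$ with $\sigma s=1$. By Lemma \ref{Azumaya}(1), $\sigma e_Fs$ is invertible for some finite $F$. This is absurd, because its image lies in one of the $Z^n$.
\end{proof}

In the next proof, the idea of embedding simple modules in the starting term is taken from \cite{Pa1}.

\begin{Prop}\label{fp}
Let $\La$ be a graded quiver algebra and $\cC$ an admissible subcategory of $\GMod\La$. If $0\to X\to Y\to Z\to0$ is almost split in $\cC$, then $Z$ is finitely presented.
\end{Prop}

\begin{proof}
By Lemma \ref{fg}, $Z=P/\Omega$ with $P\in\gproj\La$ and $\Omega\subseteq JP$. Write $N=\Omega/J\Omega=\oplus_{i\in I}S_i$ with the $S_i$ simple. Since $\Omega$ is bounded below, it suffices to show that $I$ is finite. For modules $S$ with $JS=0$, we have natural isomorphisms
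$$\GExt^1_\La(Z,S)\cong\GHom_\La(\Omega,S)\cong\GHom_\La(N,S).$$
In particular, $\GExt^1_\La(Z,S_i)\ne0$. By $(*)$, every $S_i$ embeds in $X$.

If $\cC$ is closed under copowers, then $N\in\cC$, since it embeds in $X^{(I)}$. By Theorem \ref{main}, the extension corresponding to $1_N$ is finitely supported. So is $1_N$, and hence $I$ is finite.

If $\cC\subseteq\gmod\La$, we apply Lemma \ref{fg} to the dual sequence in $\fD\cC$. It shows that $\fD X$ is finitely generated, so $X$ has a finite dimensional socle. Thus, the $S_i$ fall into finitely many isomorphism classes. As $N\in\gmod\La$, the set $I$ is finite.
\end{proof}

\subsection{\sc The classification}
It remains to identify the starting term. As in \cite[(3.5.2)]{LL}, we do this by truncating the grading.

\begin{Theo}\label{sequences}
Let $\La$ be a graded quiver algebra and $\cC$ an admissible subcategory of $\GMod\La$. The almost split sequences in $\cC$ are exactly the standard sequences whose terms lie in $\cC$. In particular, a module $Z\in\cC$ ends an almost split sequence in $\cC$ if and only if it is indecomposable, non-projective and finitely presented, with $\tau Z\in\cC$.
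\end{Theo}

\begin{proof}
A standard sequence lying in $\cC$ is clearly almost split in $\cC$. Conversely, let $\delta\in\GExt^1_\La(Z,X)$ be almost split in $\cC$. Then $Z$ is indecomposable and not projective, and it is finitely presented by Proposition \ref{fp}. Let $\varepsilon\in\GExt^1_\La(Z,\tau Z)$ be the standard sequence. Applying $(*)$ to $\varepsilon$ in $\GMod\La$, we obtain $u:X\to\tau Z$ with $u_*\delta=\varepsilon$. We shall show that $u$ is an isomorphism. The pushout of $\delta$ along $X\to u(X)$ is nonzero, so this morphism is a section. Hence $u$ is injective.

Fix any $n$ such that $Z=Z_{\ge n}$. For every graded module $M$, the map
$$\GExt^1_\La(Z,M_{\ge n})\longrightarrow\GExt^1_\La(Z,M)$$
is bijective, its inverse being given by truncation. Put $N=(\tau Z)_{\ge n}$, with inclusion $\iota:N\to\tau Z$, and write $\varepsilon=\iota_*\varepsilon'$. Since $\tau Z$ embeds in a module in $\ginj\La$, the module $N$ is finite dimensional, and so $N\in\cC$. By $(*)$, we have $\delta=h_*\varepsilon'$ for some $h:N\to X$. Then $uh=\iota w$ for an endomorphism $w$ of $N$. From $\iota_*w_*\varepsilon'=u_*\delta=\iota_*\varepsilon'$, we obtain $w_*\varepsilon'=\varepsilon'$.

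Let $K$ be the kernel of $w$. Since $w$ factors through $N/K=(\tau Z/K)_{\ge n}$, the pushout of $\varepsilon'$ to $N/K$ is nonzero. By the above bijection, so is the pushout of $\varepsilon$ to $\tau Z/K$. Thus, $\tau Z\to\tau Z/K$ is a section, and $K=0$. Therefore $w$ is bijective, and $(\tau Z)_{\ge n}\subseteq u(X)$. As $n$ can be taken arbitrarily small, $u$ is surjective.
\end{proof}

\section{Graded almost split triangles}

In this section, we turn to the converse of Theorem \ref{LinLiu}(2). Only one of its four categories has arbitrary coproducts, so Theorem \ref{compact} does not suffice. We denote brutal truncations of complexes by $\sigma_{\le n}$ and $\sigma_{>n}$, and canonical truncations by $\tau_{\le n}$ and $\tau_{\ge n}$.

\subsection{\sc Complexes of arbitrary modules}
Let $\fA$ be a Grothendieck category with a generating set of finitely generated projective objects, such as $\GMod\La$ or the category of all modules over a ring. A complex is {\it perfect} if it is isomorphic in $D(\fA)$ to a bounded complex of finitely generated projective objects. The category $D(\fA)$ is compactly generated, and its compact objects are the perfect complexes; see \cite[(5.3)]{Ke}. We regard $D^b(\fA)$, $D^+(\fA)$ and $D^-(\fA)$ as subcategories of $D(\fA)$.

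\begin{Theo}\label{rings}
Let $\fA$ be a Grothendieck category with a generating set of finitely generated projective objects, and let $\cD$ be one of $D^b(\fA)$, $D^+(\fA)$, $D^-(\fA)$ and $D(\fA)$. The following are equivalent for $Z\in\cD$.
\begin{enumerate}[$(1)$]
\item $Z$ is the codomain of a right almost split morphism in $\cD$.
\item $Z$ is the ending term of an almost split triangle in $\cD$.
\item $Z$ is perfect and strongly indecomposable.
\end{enumerate}
Moreover, the four categories have the same almost split triangles.
\end{Theo}

\begin{proof}
Assume (3), and let $X\to Y\to Z\to X[1]$ be the almost split triangle in $D(\fA)$ given by Theorem \ref{existence}. For a projective object $P$, the group $\Hom(P[n],X[1])\cong\Hom_\Gamma(\Hom(Z,P[n]),E)$ vanishes for $n$ outside a finite interval independent of $P$. So the triangle lies in $D^b(\fA)$, and it is almost split in $\cD$. Thus (3) implies (2), which implies (1). By the uniqueness of almost split triangles, it only remains to prove that (1) implies (3).

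Assume (1), with connecting morphism $\delta:Z\to M$. Since $\cD$ is closed under shifts, extensions and copowers, Theorem \ref{main} gives the following statement.
\begin{enumerate}
\item[$(\dagger)$] Every morphism from $Z$ to a coproduct which lies in $\cD$ is finitely supported.
\end{enumerate}
For a complex $L$, let $C^n(L)$ be the cokernel of $L^{n-1}\to L^n$. The projections form a chain map $g_L:L\to\oplus_nC^n(L)[-n]$, which is injective on cohomology. Represent $Z$ by a complex $L$ whose components satisfy the boundedness condition defining $\cD$. Then the codomain of $g_L$ lies in $\cD$, and $(\dagger)$ shows that $Z$ has bounded cohomology.

Hence, we may assume that $Z$ is a bounded above complex of projective objects. For $n\ll0$, the complex $\sigma_{\le n}Z$ is quasi-isomorphic to $C^n(Z)[-n]$, and we have an exact triangle
$$\sigma_{>n}Z\xrightarrow{\ u_n\ }Z\xrightarrow{\ g_n\ }C^n(Z)[-n]\longrightarrow(\sigma_{>n}Z)[1]$$
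in $D^b(\fA)$, where $g_n$ is the $n$-th component of $g_Z$. We claim that some $u_n$ is a retraction. If $\cD$ is $D^-(\fA)$ or $D(\fA)$, then $g_n=0$ for $n\ll0$ by $(\dagger)$, and the claim follows. Otherwise, $M\in D^+(\fA)$, and we argue as in \cite{Ha2,LN}. For $n\ll0$, we have $\Hom(C^n(Z)[-n],M)=0$. So $\delta$ does not factor through $g_n$. Thus $\delta u_n\ne0$, and $u_n$ is a retraction.

So $Z$ is a direct summand of a complex of projective objects concentrated in some interval $[a,b]$. Consequently, there are natural isomorphisms
$$\Hom(Z,W)\cong\Hom(Z,\tau_{\ge a}\tau_{\le b}W),\qquad W\in D(\fA).$$
The functor $\tau_{\ge a}\tau_{\le b}$ preserves coproducts and takes values in $\cD$. By $(\dagger)$, the functor $\Hom(Z,-)$ preserves all coproducts in $D(\fA)$. That is, $Z$ is perfect.
\end{proof}

Combining this with Theorem \ref{LinLiu}(2), we obtain the classification in the graded case.

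\begin{Cor}\label{graded}
Let $\La$ be a graded quiver algebra. The almost split triangles in each of $D^b(\GMod\La)$, $D^+(\GMod\La)$, $D^-(\GMod\La)$ and $D(\GMod\La)$ are exactly the standard ones. Thus, a complex ends, or starts, an almost split triangle if and only if it is isomorphic to an indecomposable object of $K^b(\gproj\La)$, or of $K^b(\ginj\La)$, respectively.
\end{Cor}

\subsection{\sc Complexes of piecewise finite dimensional modules}
The category $\gmod\La$ is not closed under copowers, and we shall use Lemma \ref{detect} in place of Theorem \ref{main}. For a complex $Z$, write $H(Z)$ for the graded module $\oplus_nH^n(Z)$.

\begin{Lemma}\label{resolve}
Let $\La$ be a graded quiver algebra and $Z$ a complex over $\gmod\La$. Suppose that the graded module $H(Z)$ is bounded below, or that $Z$ is a bounded complex and $\La$ is locally right bounded. Then, for every complex $W$ over $\gmod\La$, the following canonical map is bijective$\,:$
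$$\Hom_{D(\gmod\La)}(Z,W)\longrightarrow\Hom_{D(\GMod\La)}(Z,W).$$
\end{Lemma}

\begin{proof}
It suffices to find a quasi-isomorphism $F\to Z$, where $F$ is a complex over $\gmod\La$ which is K-projective over $\GMod\La$. Indeed, both sides then consist of the homotopy classes of chain maps $F\to W$.

For $M\in\gmod\La$, multiplication gives a natural epimorphism onto $M$ from the projective module $P(M)=\oplus_{i,x}P_x\langle-i\rangle\otimes M_i(x)$, whose pieces are
$$P(M)_j(y)=\oplus_{i,x}\ e_y\La_{j-i}e_x\otimes M_i(x).$$
If $\La$ is locally right bounded, these pieces are finite dimensional. So a bounded complex has a bounded above projective resolution over $\gmod\La$, as required.

Suppose that $H(Z)=H(Z)_{\ge m}$. Then $Z_{\ge m}\to Z$ is a quasi-isomorphism, so we may assume that $Z=Z_{\ge m}$. If $M=M_{\ge m}$, then $P(M)\in\gmod\La$ since $Q$ is locally finite, and the kernel of $P(M)\to M$ lies in degrees at least $m+1$. Iterating, we obtain a projective resolution of $M$ over $\gmod\La$, additive and functorial in $M$, whose $r$-th term lies in degrees at least $m+r$. Apply it to the components of $Z$, and let $F$ be the total complex. In each degree of the grading, only finitely many $r$ contribute. Hence, $F$ is a complex over $\gmod\La$ and $F\to Z$ is a quasi-isomorphism.

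Let $F(j)$ be the subcomplex of $F$ generated by the elements of degree at most $j$ in the grading. This is an exhaustive, componentwise split filtration with $F(m-1)=0$. The components of $F(j)/F(j-1)$ are direct sums of modules $P_x\langle-j\rangle$, and such sums form a semisimple category. So this quotient is a direct sum of a contractible complex and of stalk complexes of projective modules. It follows that $F$ is K-projective.
\end{proof}

\begin{Theo}\label{piecewise}
Let $\La$ be a graded quiver algebra, and let $\cD$ be $D^b(\gmod\La)$ or $D(\gmod\La)$.
\begin{enumerate}[$(1)$]
\item Let $Z\in\cD$ with $H(Z)$ bounded below. Then $Z$ is the codomain of a right almost split morphism in $\cD$ if and only if it ends a standard triangle.
\item Let $X\in\cD$ with $H(X)$ bounded above. Then $X$ is the domain of a left almost split morphism in $\cD$ if and only if it starts a standard triangle.
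\item If $\La$ is locally left or right bounded, then every almost split triangle in $D^b(\gmod\La)$ is standard.
\end{enumerate}
\end{Theo}

\begin{proof}
Let $Z\in\cD$ satisfy one of the hypotheses of Lemma \ref{resolve}, and let $\delta:Z\to M$ be the connecting morphism of a right almost split morphism in $\cD$. By that lemma, $\delta$ remains nonzero in $D(\GMod\La)$. By Lemma \ref{detect}, there is a chain map $u:P\to Z$ with $P\in K^b(\gproj\La)$ such that $\delta u$ is nonzero in $D(\GMod\La)$, and hence in $\cD$. So $u$ is a retraction in $\cD$. Since $K^b(\gproj\La)$ is Krull-Schmidt and embeds fully in $\cD$, the object $Z$ is isomorphic to an indecomposable object of $K^b(\gproj\La)$.

In view of Theorem \ref{LinLiu}(2), this proves (1), and also (3) for locally right bounded algebras. For the remaining assertions, apply these results to $\La^{\rm o}$ and use $\fD$. We find that the starting term is isomorphic to an indecomposable object of $K^b(\ginj\La)$. It is therefore of the form $\nu P[-1]$, and it starts a standard triangle.
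\end{proof}

\noindent{\sc Remark.} The hypothesis of (1) holds for every bounded complex of finitely generated modules, and that of (2) for every bounded complex of finitely cogenerated modules. So the criterion of \cite[(4.2.2)]{LL} is valid without any noetherian assumption.

\section{A non-standard almost split triangle}

In this last section, we construct an almost split triangle of piecewise finite dimensional modules which is not standard. It arises because finite dimensionality at a single vertex forces almost all paths in a certain infinite family to act as zero.

\subsection{\sc The algebra}\label{algebra}
Let $Q$ be the following locally finite quiver, with vertices $o_n$ for $n\in\mathbb Z$ and $a_j,b_j,c_j,d_j$ for $j\ge1$.
$$\xymatrix@R=15pt{
\cdots\ar[r] & a_2\ar[r]^{\theta_1}\ar[d]_{\alpha_2} & a_1\ar[d]^{\alpha_1} & & d_1\ar[r]^{\rho_1} & d_2\ar[r] & \cdots\\
 & b_2\ar[d] & b_1\ar[d] & & c_1\ar[u]^{\beta_1} & c_2\ar[u]_{\beta_2} & \\
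\cdots\ar[r] & o_{-2}\ar[r] & o_{-1}\ar[r] & o_0\ar[r] & o_1\ar[r]\ar[u] & o_2\ar[r]\ar[u] & \cdots}$$
Let $\pi_{ij}$ be the unique path from $b_j$ to $c_i$. Throughout this section, $\La$ is the quotient of $kQ$ by the relations
\begin{enumerate}[(R1)]
\item $\pi_{ij}=0$ for $i\notin\{j,j+1\}$;
\item $\pi_{11}\alpha_1=0$, and $\pi_{jj}\alpha_j=\pi_{j,j-1}\alpha_{j-1}\theta_{j-1}$ for $j\ge2$;
\item $\rho_j\beta_j\pi_{jj}=\beta_{j+1}\pi_{j+1,j}$ for $j\ge1$.
\end{enumerate}
Put $|o_n|=n$, $|a_j|=-j-2$, $|b_j|=-j-1$, $|c_j|=j+1$ and $|d_j|=j+2$. Every arrow raises this function by one. Thus, the relations are homogeneous, and $\La$ is a graded quiver algebra.

Let $\cA$ be the category of representations $W$ of this bound quiver with every $W(x)$ finite dimensional. Placing $W(x)$ in degree $|x|$ identifies $\cA$ with a direct factor of $\gmod\La$. The complementary factor consists of the modules $M$ with $M_{|x|}(x)=0$ for all $x$. Let $Z\in\cA$ have the space $k$ at each $a_j$, identity maps along the $\theta_j$, and zero elsewhere. Define $X\in\cA$ in the same way using the $d_j$ and the $\rho_j$. Clearly, $\End(Z)=\End(X)=k$.

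\begin{Lemma}\label{vanish}
If $W\in\cA$, then only finitely many of the $\pi_{ij}$ act nontrivially on $W$.
\end{Lemma}

\begin{proof}
Otherwise, by (R1), there are infinitely many pairs $(i_r,j_r)$ with $W(\pi_{i_rj_r})\ne0$ and the sets $\{j_r,j_r+1\}$ pairwise disjoint. Let $f_r:W(o_0)\to W(c_{i_r})$ be the action of the unique path. Choose $v_r$ in the image of $W(b_{j_r})\to W(o_0)$ with $f_r(v_r)\ne0$. By (R1), $f_r(v_s)=0$ for $r\ne s$. So the $v_r$ are linearly independent in the finite dimensional space $W(o_0)$, which is absurd.
\end{proof}

\subsection{\sc Extension groups}
For $W\in\cA$, we define a complex in degrees $0$ to $3$,
$$\textstyle\Phi(W):\quad\varprojlim W(a_j)\longrightarrow\prod_jW(b_j)\longrightarrow\bigoplus_jW(c_j)\longrightarrow\varinjlim W(d_j),$$
with differentials
$$\textstyle(x_j)\mapsto(\alpha_jx_j),\qquad(y_j)\mapsto(\pi_{jj}y_j-\pi_{j,j-1}y_{j-1}),\qquad(w_j)\mapsto\sum_j[\beta_jw_j].$$
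Here the term involving $y_0$ is omitted. The second map lands in the direct sum by Lemma \ref{vanish}, and the two composites vanish by (R2) and (R3). Likewise, we define
$$\textstyle\Psi(W):\quad\varprojlim DW(d_j)\longrightarrow\prod_jDW(c_j)\longrightarrow\bigoplus_jDW(b_j)\longrightarrow\varinjlim DW(a_j)$$
in degrees $0$ to $3$, with differentials
$$\textstyle(\varphi_j)\mapsto(\varphi_j\beta_j),\qquad(\varphi_j)\mapsto(\varphi_j\pi_{jj}-\varphi_{j+1}\pi_{j+1,j}),\qquad(\varphi_j)\mapsto\sum_j[\varphi_j\alpha_j].$$
These are adjoint to the differentials of $\Phi(W)$ under the evaluation pairings $\Phi^i(W)\times\Psi^{3-i}(W)\to k$. The pairings identify
\begin{equation}\label{duals}
\Phi^0=D\Psi^3,\qquad\Phi^1=D\Psi^2,\qquad\Psi^1=D\Phi^2,\qquad\Psi^0=D\Phi^3.
\end{equation}
The functors $\Phi^i$ and $\Psi^i$ are exact, since the inverse limits involve only finite dimensional spaces. Taking total complexes, we extend $\Phi$ and $\Psi$ to triangle functors on $D^b(\cA)$, the second being contravariant.

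\begin{Lemma}\label{efface}
Let $W\in\cA$ and $i\ge1$. Every class in $H^i\Phi(W)$ is killed by some monomorphism $W\to W'$ in $\cA$. Every class in $H^i\Psi(W)$ is killed by some epimorphism $W'\to W$ in $\cA$.
\end{Lemma}

\begin{proof}
We begin with $\Phi$. Given a $1$-cocycle $(y_j)$, modify the representation $W\oplus Z$ by letting $\alpha_j$ send $1\in Z(a_j)$ to $y_j$. The cocycle condition says that (R2) still holds. The resulting representation contains $W$, and in it $(y_j)$ is a coboundary.

In degrees $2$ and $3$, we shall write the given class as the image of a class under a morphism $M\to W$, and kill the latter by a monomorphism $M\to M'$ in $\cA$. The pushout of $M'\leftarrow M\to W$ is then the required $W'$. A class of degree $3$ is represented by an element of some $W(d_n)$. For it, we use the monomorphism $P_{d_n}\to P_{c_n}$ induced by $\beta_n$.

Let $(w_j)$ be a $2$-cocycle. Choose $n\ge2$ such that $w_j=0$ for $j>n$ and the images of $w_1,\dots,w_n$ in $W(d_n)$ have sum zero. Let $M$ be generated by elements $v_j$ at $c_j$ for $1\le j\le n$, subject to the relation that their images at $d_n$ have sum zero. Then $(v_j)$ is a cocycle, and it is sent to $(w_j)$ by a morphism $M\to W$. Let $M'=\oplus_{j=1}^{n-1}P_{b_j}$ with generators $y_j$, put $y_j=0$ for all other $j$, and consider the assignment
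$$v_j\longmapsto\pi_{jj}y_j-\pi_{j,j-1}y_{j-1}.$$
By (R1) and (R3), the space $M'(d_m)$ has a basis $\{\bar y_j\mid1\le j\le\min(m,n-1)\}$, where $\bar y_j$ is the image of $y_j$ along the path through $c_j$. At $d_m$, the assignment reads $\bar v_j\mapsto\bar y_j-\bar y_{j-1}$ for $j\le\min(m,n)$. These differences have sum zero for $m=n$, so we obtain a morphism $M\to M'$. It is surjective at $d_m$, where both spaces have dimension $\min(m,n-1)$. It is nonzero on the one-dimensional spaces $M(c_1),\dots,M(c_n)$, and $M$ vanishes at all other vertices. So it is a monomorphism, and it sends $(v_j)$ to the coboundary of $(y_j)$.

For $\Psi$, we regard $DW$ as a representation of the opposite bound quiver, embed it in a larger one, and dualize. In degree $1$, we modify $DW\oplus DX$ along the $\beta_j^{\rm o}$; the cocycle condition is now (R3). In degree $3$, we use the monomorphism $P^{\rm o}_{a_n}\to P^{\rm o}_{b_n}$. In degree $2$, we let $M$ be generated by $v_j$ at $b_j$ for $1\le j\le n$, with images of sum zero at $a_n$. We take $M'=\oplus_{j=1}^nP^{\rm o}_{c_j}$ with generators $y_j$, put $y_{n+1}=0$, and assign
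$$v_j\longmapsto\pi^{\rm o}_{jj}y_j-\pi^{\rm o}_{j+1,j}y_{j+1}.$$
By (R1) and (R2), $M'(a_m)$ has a basis $\{\bar y_j\mid2\le j\le\min(m+1,n)\}$, where $\bar y_j$ is the image of $y_j$ along the path through $b_{j-1}$. At $a_m$, the assignment reads $\bar v_j\mapsto\bar y_j-\bar y_{j+1}$, with $\bar y_1=\bar y_{n+1}=0$. The same dimension count shows that it defines a monomorphism, which sends $(v_j)$ to a coboundary.
\end{proof}

\begin{Lemma}\label{represent}
For $W\in D^b(\cA)$, there are natural isomorphisms
$$\Hom_{D^b(\cA)}(Z,W)\cong H^0\Phi(W),\qquad\Hom_{D^b(\cA)}(W,X[3])\cong H^3\Psi(W).$$
\end{Lemma}

\begin{proof}
For $W\in\cA$, the definition gives $H^0\Phi(W)=\Hom_\cA(Z,W)$. Let $z\in H^0\Phi(Z)$ correspond to $1_Z$. Then $g\mapsto\Phi(g)(z)$ is a morphism of cohomological functors $\Hom(Z,-)\to H^0\Phi$ on $D^b(\cA)$. It restricts to a morphism of $\delta$-functors $\Ext^i_\cA(Z,-)\to H^i\Phi$ on $\cA$, which is bijective for $i\le0$. On both sides, every class of positive degree is killed by a monomorphism: on the left by Yoneda's description of extensions, and on the right by Lemma \ref{efface}. By dimension shifting, the morphism is bijective for all $i$. The five lemma extends this to bounded complexes. The second isomorphism follows in the same way from $H^0\Psi(W)=\Hom_\cA(W,X)$ for $W\in\cA$.
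\end{proof}

\begin{Lemma}\label{pairing}
Let $W\in D^b(\cA)$. For every nonzero $x\in H^0\Phi(W)$, there exists $y\in H^3\Psi(W)$ with $\langle x,y\rangle\ne0$.
\end{Lemma}

\begin{proof}
Let $L$ be the subcomplex of $\Phi(W)$ formed by $\Phi^2$ and $\Phi^3$, with quotient $K$. Let $K'$ be the subcomplex of $\Psi(W)$ formed by $\Psi^2$ and $\Psi^3$, with quotient $L'$. Then $L$ is orthogonal to $K'$, and (\ref{duals}) gives
$$H^n(K)=DH^{3-n}(K'),\qquad H^{3-n}(L')=DH^n(L).$$
If $x$ has a nonzero image in $H^0(K)$, we can take $y$ in the image of $H^3(K')$. Otherwise, $x$ is the image of some $l\in H^0(L)$ lying outside the image of the connecting map $\partial:H^{-1}(K)\to H^0(L)$. Choose $\varphi\in H^3(L')$ vanishing on the image of $\partial$, with $\langle l,\varphi\rangle=1$. The connecting map $\partial':H^3(L')\to H^4(K')$ is adjoint to $\partial$ up to sign. So $\partial'\varphi$ is orthogonal to $H^{-1}(K)=DH^4(K')$, that is, $\partial'\varphi=0$. Hence, $\varphi$ lifts to some $y\in H^3\Psi(W)$, and $\langle x,y\rangle=1$.
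\end{proof}

\subsection{\sc The triangle}
The complex $\Phi(X)$ is $k$, placed in degree $3$. By Lemma \ref{represent}, $\Hom_{D^b(\cA)}(Z,X[3])$ is spanned by a single nonzero morphism $\delta$.

\begin{Theo}\label{exotic}
Let $\La$ be the graded quiver algebra defined in $(\ref{algebra})$. The exact triangle
$$X[2]\longrightarrow Y\longrightarrow Z\xrightarrow{\ \delta\ }X[3]$$
is almost split in both $D^b(\gmod\La)$ and $D(\gmod\La)$, and it is not standard.
\end{Theo}

\begin{proof}
We claim that $\delta$ factors through every nonzero morphism $g:Z\to W$ in $D(\cA)$. Suppose first that $W$ is bounded. By Lemmas \ref{represent} and \ref{pairing}, there is some $y\in H^3\Psi(W)$ such that
$$0\ne\langle\Phi(g)(z),y\rangle=\langle z,\Psi(g)(y)\rangle.$$
The equality holds for chain maps by the definition of the pairing, and hence for all morphisms in $D^b(\cA)$. If $y$ corresponds to $h:W\to X[3]$, then $\Psi(g)(y)$ corresponds to $hg$. So $hg$ is a nonzero multiple of $\delta$, as claimed.

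For the general case, we observe that $\Hom_{D(\cA)}(Z,V)=0$ if the complex $V$ is concentrated in degrees at least $1$, or in degrees at most $-4$. The first assertion is clear. For the second, represent a morphism by a chain map $Z'\to V$, where $Z'\to Z$ is a quasi-isomorphism. This chain map factors through $\sigma_{\le-4}Z'$, which is quasi-isomorphic to $N[4]$ for some $N\in\cA$, and $\Hom(Z,N[4])\cong H^4\Phi(N)=0$. It follows that the composite
$$Z\xrightarrow{\ g\ }W\longrightarrow\sigma_{\le0}W\longrightarrow\tau_{\ge-3}\sigma_{\le0}W$$
is nonzero. By the bounded case, $\delta$ factors through it. This establishes the claim.

Now let $u:L\to Z$ be a non-retraction in $D(\cA)$. The morphism from $Z$ to the cone of $u$ is nonzero, so the claim gives $\delta u=0$. Thus, $Y\to Z$ is right almost split. As $\End(X[2])=k$, the triangle is almost split in $D(\cA)$ and in $D^b(\cA)$. These categories are direct factors of $D(\gmod\La)$ and $D^b(\gmod\La)$, respectively, so the triangle is almost split there as well. Finally, the graded module $Z$ is not bounded below. Hence, it is not isomorphic to an object of $K^b(\gproj\La)$.
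\end{proof}

\noindent{\sc Remark.} The proof of Theorem \ref{piecewise} shows that $\delta$ must vanish in $D(\GMod\La)$. So, for this algebra, the canonical functor $D^b(\gmod\La)\to D^b(\GMod\La)$ is not faithful.

\end{document}
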